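\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lip}{\|\sigma\|_{\mathrm{Lip}}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}

\title{Wide neural networks with general weights:\\
a short proof of the quantitative central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

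\begin{document}
\maketitle

\begin{abstract}
Celli (2026) gave explicit bounds of order $n^{-1/2}$ for the Gaussian approximation of a fully connected network of width $n$ with a Lipschitz activation, Gaussian biases and general i.i.d.\ weights. They are in the Kolmogorov and Wasserstein distances for one input, and in the convex distance for several inputs. We give a short proof of these results. It rests on one observation: averaging $\sigma(u+b)\sigma(v+b)$ over the Gaussian bias $b$ controls the whole Hessian in $(u,v)$, although the noise acts in a single direction. This leads to a linear recursion, in $L^1$, for the error in the conditional covariance. The proof needs four moments of the weights at every depth $L$, in place of $5\cdot2^{L+1}$ or more. Its constants are exponential in $L$, and with several inputs they involve only the smallest eigenvalue of the last limiting covariance.
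\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

A randomly initialized neural network is close to a Gaussian process when its hidden layers are wide, whether or not the weights are Gaussian \cite{Han}. With Gaussian weights, each layer is Gaussian given the previous ones, and the rate of convergence is well understood \cite{BT,FHMNP,Trev,CP}. With general weights and an activation that is merely Lipschitz, the rate $n^{-1/2}$ is due to Celli \cite[Theorems 3 and 4]{Cel}. The purpose of this paper is to prove that result by a short argument, in the following stronger form.

\begin{theorem}[Informal version of Theorems \ref{th:one} and \ref{th:multi}]
Consider a fully connected network with $L$ hidden layers of width at least $n$, a Lipschitz activation, Gaussian biases of positive variance, and centered i.i.d.\ weights with a finite fourth moment. There is an explicit constant $C$, independent of $L$ and $n$, with the following properties.
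\begin{itemize}
\item At one input, the output is within $C^L/\sqrt n$ of its Gaussian limit in the total variation, Kolmogorov and Wasserstein distances.
\item At $d$ inputs, the convex distance is at most $d^2C^L/(\lambda\sqrt n)$, where $\lambda$ is the smallest eigenvalue of the limiting covariance of the output.
\end{itemize}
\end{theorem}

Given the hidden layers, the output is a sum of independent vectors. The real task is therefore to show that its conditional covariance is close to the limiting one. We do this for all $d$ at once, using three short lemmas.
\begin{enumerate}
\item[(i)] In a weighted sum, the weights can be replaced by Gaussian ones as soon as \emph{two} derivatives of the test function are controlled. The covariance may be singular (Lemma~\ref{lem:clt}).
\item[(ii)] The bias supplies these two derivatives for the test function $\sigma(u)\sigma(v)$ (Lemma~\ref{lem:bias}).
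\item[(iii)] The Gaussian expectation of $\sigma(u)\sigma(v)$ satisfies a Lipschitz estimate in the covariance, with a constant that depends on only one of the two matrices compared (Lemma~\ref{lem:gauss}).
\end{enumerate}
For one input the proof is self-contained. For several inputs we also use the classical multivariate Berry--Esseen theorem, once, at the output layer. No result on neural networks is used.

\subsection{Structure of the paper}

Sections \ref{sec:prel} and \ref{sec:main} contain the definitions and the statements, and Section \ref{sec:lit} discusses earlier work. The proof is set up in Section \ref{sec:scheme}, and the covariance estimate is proved in Section \ref{sec:cov}. Sections \ref{sec:one} and \ref{sec:multi} deduce the theorems for one and for several inputs. Appendix \ref{app} checks that our bounds imply the explicit ones in \cite{Cel}.

\section{Preliminaries}\label{sec:prel}

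We write $\|\cdot\|$ for the Euclidean norm and $\one=(1,\dots,1)^\top$. For a symmetric matrix $A$, the symbols $\|A\|_{\HS}$, $\|A\|_{\mathrm{op}}$ and $\lambda(A)$ stand for its Hilbert--Schmidt norm, operator norm and smallest eigenvalue. The relation $A\succeq B$ means that $A-B$ is positive semi-definite. We let $N_A$ denote a vector with law $\Nor(0,A)$. A function is called \emph{smooth} if it is $C^\infty$ and each of its derivatives grows at most polynomially.

\subsection{Random fully connected neural networks}

\begin{defin}\label{def:nn}
Fix $C_b,C_W>0$, integers $L,n_0,\dots,n_{L+1}\ge1$ and a Lipschitz function $\sigma:\R\to\R$. For $x\in\R^{n_0}$ and $1\le\ell\le L$, set
\[
z_i^{(1)}(x)=b_i^{(1)}+\sqrt{\frac{C_W}{n_0}}\sum_{j=1}^{n_0}W_{ij}^{(1)}x_j,
\qquad
z_i^{(\ell+1)}(x)=b_i^{(\ell+1)}+\sqrt{\frac{C_W}{n_\ell}}\sum_{j=1}^{n_\ell}W_{ij}^{(\ell+1)}\sigma\big(z_j^{(\ell)}(x)\big),
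\]
where $i$ runs up to the width of the layer. All weights and biases are independent. The biases have law $\Nor(0,C_b)$, and the weights are copies of a variable $W$ with $\E W=0$ and $\E W^2=1$.
\end{defin}

Fix inputs $x^{(1)},\dots,x^{(d)}$, not necessarily distinct. Write $z_j^{(\ell)}=(z_j^{(\ell)}(x^{(i)}))_{i\le d}\in\R^d$, and let $\sigma$ act on vectors coordinatewise. The limiting covariances of \cite{Han} are defined by $G^{(1)}=z_1^{(1)}$ and
\begin{equation}\label{eq:K}
K^{(\ell+1)}=C_b\one\one^\top+C_W\,\E\big[\sigma(G^{(\ell)})\sigma(G^{(\ell)})^\top\big],
\qquad G^{(\ell+1)}\sim\Nor(0,K^{(\ell+1)}),\qquad \ell\ge1 .
\end{equation}
Note that $G^{(1)}$ need not be Gaussian.

\subsection{Probability metrics}

Each distance we use has the form $\sup_\phi|\E\phi(X)-\E\phi(Y)|$. For the Wasserstein distance $W_1$, the supremum is over $1$-Lipschitz functions. For the total variation distance $d_{TV}$, the convex distance $d_C$ and the Kolmogorov distance $d_K$, it is over the indicators of Borel sets, measurable convex sets and half-lines, respectively. Both $d_K$ and $d_C$ are at most $d_{TV}$.

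\subsection{Gaussian tools}

We use Gaussian integration by parts, $\E[N_Af(N_A)]=A\,\E\nabla f(N_A)$, for smooth or Lipschitz $f$. Applied to the derivative in $t$ of $\E h(\sqrt t N_A+\sqrt{1-t}\,N_B)$, with $N_A,N_B$ independent and $h$ smooth, it gives
\begin{equation}\label{eq:interp}
\E h(N_A)-\E h(N_B)=\frac12\int_0^1\sum_{i,k}(A-B)_{ik}\,\E\big[\partial_i\partial_kh(N_{tA+(1-t)B})\big]\,dt .
\end{equation}
The next result is Bentkus's theorem \cite{Ben} with the constant of Rai\v c.

\begin{theorem}[{\cite[Theorem 1.1]{Rai}}]\label{th:BE}
If $X_1,\dots,X_q$ are independent centered random vectors in $\R^d$ whose covariances sum to the identity $I$, then
\[
d_C\Big(\sum_jX_j,\,N_I\Big)\le(42d^{1/4}+16)\sum_j\E\|X_j\|^3 .
\]
\end{theorem}

\section{Main results}\label{sec:main}

Throughout, the network is that of Definition \ref{def:nn}, and $m:=\E W^4<\infty$. Set
\[
s=\max\Big\{1,\ \sqrt{C_W}\Big(\Lip+\frac{|\sigma(0)|}{\sqrt{C_b}}\Big)\Big\},
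\qquad
r=1+\frac{C_W}{C_b}\max_{i\le d}\frac{\|x^{(i)}\|^2}{n_0},
\]
and
\begin{equation}\label{eq:eps}
\theta=8ms^2,\qquad n=\min\{n_1,\dots,n_L\},\qquad \eps=\frac{r^2\theta^{3L}}{\sqrt n}.
\end{equation}

\begin{theorem}[One input]\label{th:one}
If $d=1$, then
\[
d_K\big(z_1^{(L+1)},G^{(L+1)}\big)\le d_{TV}\big(z_1^{(L+1)},G^{(L+1)}\big)\le3\eps,
\qquad
W_1\big(z_1^{(L+1)},G^{(L+1)}\big)\le3\sqrt{C_b}\,\eps .
\]
\end{theorem}

For several inputs, let $p_i=\prod_{\ell=2}^L\big(\E\sigma'(G_i^{(\ell)})\big)^2$, an empty product being $1$.

\begin{theorem}[Several inputs]\label{th:multi}
Let $d\ge2$. If $K^{(L+1)}$ is invertible, then
\begin{equation}\label{eq:multi}
d_C\big(z_1^{(L+1)},G^{(L+1)}\big)\le12d^2\,\frac{C_b}{\lambda(K^{(L+1)})}\,\eps .
\end{equation}
If $K^{(2)}$ is invertible and $p_1,\dots,p_{d-1}>0$, then $K^{(L+1)}$ is invertible and
\begin{equation}\label{eq:eig}
\frac{C_b}{\lambda(K^{(L+1)})}\le(d+1)\Big(1+\frac{C_b}{\beta}\Big),
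\qquad\text{where }\ \beta=C_W^{L-1}\lambda(K^{(2)})\min_{i<d}p_i .
\end{equation}
\end{theorem}

\begin{remark}
Theorems 3 and 4 of \cite{Cel} also assume $C_b,C_W>0$, and the non-degeneracy hypotheses of the latter are those of \eqref{eq:eig}. They require moments of order $5\cdot2^{L+1}$ and $5\cdot2^{L+2}$ respectively, and their rate is $(\sum_\ell 1/n_\ell)^{1/2}\ge n^{-1/2}$. Both follow from the theorems above, including their explicit constants; see Appendix \ref{app}.
\end{remark}

The depth may grow with the width. The following is immediate from \eqref{eq:eps}--\eqref{eq:eig}, and extends the range $L=O((\log n)^{1/3})$ of \cite{Cel}.

\begin{cor}
Fix $\sigma$, $C_b$, $C_W$, the inputs and the law of $W$.
\begin{itemize}
\item If $d=1$, $0<\gamma<\frac12$ and $L\le(\frac12-\gamma)\frac{\log n}{3\log\theta}$, the distances in Theorem \ref{th:one} are $O(n^{-\gamma})$.
\item Let $d\ge2$ and let $K^{(2)}$ be invertible. If $|\E\sigma'(G_i^{(\ell)})|\ge c>0$ for all $i<d$ and $2\le\ell\le L$, as for ReLU, the convex distance is at most $e^{O(L)}/\sqrt n$. If this lower bound is weakened to $e^{-O(L)}$, the distance is at most $e^{O(L^2)}/\sqrt n$.
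\end{itemize}
\end{cor}

\section{Literature review}\label{sec:lit}

\subsection{Gaussian initialization}

\begin{itemize}
\item Rates of order $n^{-1/2}$ for deep networks appear in \cite{BT,ADFST}, and rates of order $n^{-1}$, under non-degeneracy assumptions, in \cite{FHMNP,Trev,CP}. Our last step compares two Gaussian laws through their relative entropy, an approach used for networks in \cite{CP}.
\item Daniely, Frostig and Singer \cite{DFS} control the empirical covariance layer by layer, combining a sampling error with the continuity of the Gaussian covariance map. Proposition \ref{prop:cov} follows this pattern, with one more term for the non-Gaussian weights.
\end{itemize}

\subsection{Non-Gaussian initialization}

\begin{itemize}
\item Hanin \cite{Han} proved convergence without a rate; Bassetti and De Palma \cite{BD} treat convolutional networks under finitely many moments. Balasubramanian and Ross \cite{BR} bound the Wasserstein distance for Lipschitz activations. They need neither biases nor non-degeneracy, but the exponent in their rate decays geometrically with the depth.

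\item The closest work is \cite{Cel}, which contains the only other proof we know at this level of generality. From it we keep the conditioning on earlier layers, and the idea of estimating the conditional mean of $\sigma(u)\sigma(v)$ directly. That proof uses the resampling form of Stein's method \cite{Cha,LP,KP} and analyzes separate Stein equations for $\sigma^2$ and $\sigma\otimes\sigma$. It bounds the $2p$-th moment of the variance error through the $4p$-th moment one layer earlier, so the number of moments doubles at each layer. It also needs the inverse of the covariance at every layer, and a determinant inequality to control it. None of these steps is needed here.

\item Giovagnini, Kotitsas and Romito \cite{GKR} exchange the weights for Gaussian ones across the whole network, and then apply the results for Gaussian networks. Smoothing test functions with the bias already appears in their work. At one input they obtain the rate $n^{-1/2}$ in total variation and in $W_1$ from only three moments. However, they assume $\sigma\in C_b^3$ and a Gaussian first layer, and their constants are not explicit.
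\end{itemize}

\subsection{Sources of the tools}

Lemma \ref{lem:clt} is a variant of a standard estimate in the generator approach to Stein's method \cite{Bar,Got}. Saving one derivative by a Gaussian integration by parts is a known device; see \cite{Gau} and \cite[Section 2]{Rai}. Lemma \ref{lem:gauss} uses Price's formula \cite{Pri}, a case of \eqref{eq:interp}. The matrix inequality in Section \ref{sec:eig} is a form of Cacoullos's inequality \cite{Cac}, which \cite{Cel} applies to a determinant and which we apply to the covariance itself.

\section{Scheme of the proof}\label{sec:scheme}

\subsection{Normalization}

Divide every $z_j^{(\ell)}$ by $\sqrt{C_b}$. The result is a network with $C_b=C_W=1$, inputs $\sqrt{C_W/C_b}\,x^{(i)}$, activation $u\mapsto\sqrt{C_W/C_b}\,\sigma(\sqrt{C_b}\,u)$ and limiting covariances $K^{(\ell)}/C_b$. The numbers $r,s,\eps$ and the distances $d_K,d_{TV},d_C$ are unchanged, while $W_1$ is divided by $\sqrt{C_b}$. \emph{Until the end of Section \ref{sec:convex} we therefore assume $C_b=C_W=1$.} Then $\Lip+|\sigma(0)|\le s$, so for $p\ge1$ and any real random variable $Y$,
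\begin{equation}\label{eq:growth}
\|\sigma(Y)\|_{L^p}\le s\|Y\|_{L^p}\qquad\text{whenever }\|Y\|_{L^p}\ge1 .
\end{equation}
We put $\mu=r\theta^L$, so that $\eps=\mu^2\theta^L/\sqrt n$.

\subsection{Strategy}

For $1\le\ell\le L$, let $\F_\ell$ be generated by the parameters of the first $\ell$ layers, and set $a_j^{(\ell)}=\sigma(z_j^{(\ell)})/\sqrt{n_\ell}\in\R^d$. Given $\F_\ell$, the vectors $z_1^{(\ell+1)},z_2^{(\ell+1)},\dots$ are independent copies of
\begin{equation}\label{eq:cond}
b\one+\sum_{j=1}^{n_\ell}W_ja_j^{(\ell)},
\qquad\text{which has covariance}\qquad
\Sigma^{(\ell+1)}:=\one\one^\top+\sum_{j=1}^{n_\ell}a_j^{(\ell)}\big(a_j^{(\ell)}\big)^\top .
\end{equation}
Here and below, $b,g_1,g_2,\dots$ are standard Gaussian variables and $W_1,W_2,\dots$ are copies of $W$, all independent of one another and of the network. Both theorems come from a normal approximation of \eqref{eq:cond} with $\ell=L$, together with the following estimate.

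\begin{prop}\label{prop:cov}
For all $i,k\le d$, we have $\E\big|\Sigma_{ik}^{(L+1)}-K_{ik}^{(L+1)}\big|\le5\eps$.
\end{prop}

\section{The conditional covariance}\label{sec:cov}

For a finite family of vectors $a=(a_j)$, write
\[
T(a)=\Big(1+\sum_j\|a_j\|^2\Big)^{1/2},\qquad R(a)=\Big(\sum_j\|a_j\|^4\Big)^{1/2}.
\]

\subsection{Moments of the network}

\begin{lemma}\label{lem:mom}
For $1\le\ell\le L$ and $i\le d$, both $1+\|\sigma(z_1^{(\ell)}(x^{(i)}))\|_{L^4}^2$ and $K_{ii}^{(\ell+1)}$ lie in $[1,\mu]$. Moreover,
\begin{equation}\label{eq:TR}
\E R(a^{(\ell)})\le\frac{d\mu}{\sqrt n},\qquad
\E\big[T(a^{(\ell)})R(a^{(\ell)})\big]\le\frac{(d\mu)^{3/2}}{\sqrt n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v_0=r$ and $v_\ell=1+\|\sigma(z_1^{(\ell)}(x^{(i)}))\|_{L^4}^2$. For real numbers $c_j$, expanding the fourth power gives $\E(b+\sum_jc_jW_j)^4\le3m(1+\sum_jc_j^2)^2$. By conditioning and Minkowski's inequality, $1\le\|z_1^{(\ell)}(x^{(i)})\|_{L^4}^2\le\sqrt{3m}\,v_{\ell-1}$. Hence \eqref{eq:growth} gives $v_\ell\le1+s^2\sqrt{3m}\,v_{\ell-1}\le\theta v_{\ell-1}$, and so $v_\ell\le r\theta^\ell$. Similarly, $K_{ii}^{(2)}\le v_1$ and $K_{ii}^{(\ell+1)}\le1+s^2K_{ii}^{(\ell)}\le\theta K_{ii}^{(\ell)}$ for $\ell\ge2$. Finally, $v_\ell\le\mu$ implies $\E T(a^{(\ell)})^2\le d\mu$ and $\E R(a^{(\ell)})^2\le d^2\mu^2/n$, and \eqref{eq:TR} follows by Cauchy--Schwarz.
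\end{proof}

\subsection{Replacing the weights by Gaussian variables}

\begin{lemma}\label{lem:clt}
Let $a_1,\dots,a_q\in\R^k$ be deterministic, and let $S=\sum_jW_ja_j$ and $N=\sum_jg_ja_j$. If $h$ is smooth and $\|\Hess h(y)\|_{\mathrm{op}}\le\alpha\sqrt{1+\|y\|^2}$ for all $y\in\R^k$, then
\[
|\E h(S)-\E h(N)|\le3\sqrt k\,m\,\alpha\,T(a)R(a).
\]
\end{lemma}

\begin{proof}
Let $D_j=\langle a_j,\nabla\rangle$ and $H_t(y)=\E h(ty+\sqrt{1-t^2}\,N)$. Gaussian integration by parts gives $t\,\partial_tH_t(y)=\langle y,\nabla H_t(y)\rangle-\sum_jD_j^2H_t(y)$ for $0<t<1$. Therefore
\begin{equation}\label{eq:stein}
\E h(S)-\E h(N)=\int_0^1\sum_j\E\big[Wf_{j,t}(W)-f_{j,t}'(W)\big]\frac{dt}{t},
\end{equation}
where $f_{j,t}(w)=\E D_jH_t(S-W_ja_j+wa_j)$.

We bound $f_{j,t}''$ using only two derivatives of $h$. Let $\xi$ be the orthogonal projection of $g=(g_1,\dots,g_q)$ onto the row space of the $k\times q$ matrix with columns $a_j$. Then $\sum_j\E\xi_j^2\le k$, and $g-\xi$ is centered and independent of $N$. So for every smooth $F$ we have $\E D_jF(N)=\E[g_jF(N)]=\E[\xi_jF(N)]$. With $U=t(S-W_ja_j+wa_j)+\sqrt{1-t^2}\,N$, this gives
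\[
f_{j,t}''(w)=t^3\,\E D_j^3h(U)=\frac{t^3}{\sqrt{1-t^2}}\,\E\big[\xi_jD_j^2h(U)\big].
\]
Since $1+\E\|U\|^2\le T(a)^2(1+w^2)$, the Cauchy--Schwarz inequality yields
\[
|f_{j,t}''(w)|\le c_{j,t}(1+|w|),\qquad
c_{j,t}=\frac{t^3}{\sqrt{1-t^2}}\,\alpha\,T(a)\,\|a_j\|^2\|\xi_j\|_{L^2}.
\]
The expression $\E[Wf(W)-f'(W)]$ vanishes for affine $f$. By Taylor's formula at $0$, the $j$-th term in \eqref{eq:stein} is thus at most
\[
c_{j,t}\,\E\big[(\tfrac12|W|^3+|W|)(1+|W|)\big]\le(m+2)c_{j,t}\le3m\,c_{j,t}
\]
in absolute value. To conclude, note that $\sum_j\|a_j\|^2\|\xi_j\|_{L^2}\le\sqrt k\,R(a)$ and $\int_0^1t^2(1-t^2)^{-1/2}dt=\pi/4\le1$.
\end{proof}

\subsection{The product test function}

Let $\psi(y)=\sigma(y_1)\sigma(y_2)$ for $y\in\R^2$. In proving the next two lemmas we may take $\sigma$ smooth. Indeed, mollifying $\sigma$ and adding a constant preserves $\sigma(0)$, does not increase $\Lip$, and approximates $\sigma$ uniformly, so the conclusions pass to the limit.

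\begin{lemma}\label{lem:bias}
With $S,N$ as in Lemma \ref{lem:clt} and $k=2$,
\[
|\E\psi(b\one+S)-\E\psi(b\one+N)|\le9\sqrt2\,ms^2\,T(a)R(a).
\]
\end{lemma}

\begin{proof}
Let $h(y)=\E\psi(y+b\one)$. Direct differentiation and an integration by parts in $b$ give, respectively,
\begin{align*}
\partial_2\partial_1h(y)&=\E\big[\sigma'(y_1+b)\,\sigma'(y_2+b)\big],\\
(\partial_1+\partial_2)\partial_1h(y)&=\E\big[b\,\sigma'(y_1+b)\,\sigma(y_2+b)\big].
\end{align*}
The first is bounded by $s^2$ and the second, by \eqref{eq:growth}, by $s^2\sqrt{1+y_2^2}$. Subtracting, we get $|\partial_1^2h(y)|\le2s^2\sqrt{1+\|y\|^2}$, and likewise for $\partial_2^2h$. So Lemma \ref{lem:clt} applies with $\alpha=3s^2$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $A,B$ be $2\times2$ covariance matrices with diagonal entries at least $1$, and suppose that $\rho^{-2}\le B_{11}/B_{22}\le\rho^2$ for some $\rho\ge1$. With $\Delta=A-B$,
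\[
|\E\psi(N_A)-\E\psi(N_B)|\le s^2|\Delta_{12}|+3s^2\rho\,\big(|\Delta_{11}|+|\Delta_{22}|\big).
\]
\end{lemma}

\begin{proof}
We first match the variances. Let $X=N_A$ and $Y_i=\sqrt{B_{ii}/A_{ii}}\,X_i$. The number $u_i=\|X_i-Y_i\|_{L^2}=|\sqrt{A_{ii}}-\sqrt{B_{ii}}|$ satisfies $u_i\sqrt{B_{ii}}\le|\Delta_{ii}|$ and $u_i^2\le|\Delta_{ii}|$. Hence
\[
u:=u_1\sqrt{B_{22}}+u_2\sqrt{B_{11}}+u_1u_2\le\tfrac32\rho\,\big(|\Delta_{11}|+|\Delta_{22}|\big).
\]
Expanding the products and using Cauchy--Schwarz and \eqref{eq:growth}, we find
\[
|\E\psi(X)-\E\psi(Y)|\le s^2u,\qquad|\E[X_1X_2]-\E[Y_1Y_2]|\le u .
\]
The covariance of $Y$ has the same diagonal as $B$, and $|\partial_1\partial_2\psi|\le s^2$. So \eqref{eq:interp} gives
\[
|\E\psi(Y)-\E\psi(N_B)|\le s^2\,|\E[Y_1Y_2]-B_{12}|\le s^2(|\Delta_{12}|+u).
\]
The triangle inequality finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cov}}

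Write $e_\ell(i,k)=\E|\Sigma_{ik}^{(\ell)}-K_{ik}^{(\ell)}|$, and set $\rho_{ii}=1$ and $\rho_{ik}=\sqrt\mu$ for $i\ne k$. Fix $i,k$, possibly equal. Until \eqref{eq:rec}, vectors and matrices are restricted to the pair of inputs $(x^{(i)},x^{(k)})$, so that \eqref{eq:TR} holds with $d=2$. For $2\le\ell\le L$,
\[
\Sigma_{ik}^{(\ell+1)}-K_{ik}^{(\ell+1)}=\frac1{n_\ell}\sum_{j=1}^{n_\ell}\psi(z_j^{(\ell)})-\E\psi(N_{K^{(\ell)}}).
\]
Conditionally on $\F_{\ell-1}$, we pass from the first term on the right to the second in three steps.
\begin{enumerate}
\item Replace the average by its conditional mean. The summands are conditionally i.i.d., and $\E\psi(z_1^{(\ell)})^2\le\mu^2$ by Lemma \ref{lem:mom}. The error in $L^1$ is at most $\mu/\sqrt n$.
\item Replace the conditional law \eqref{eq:cond} of $z_1^{(\ell)}$ by $\Nor(0,\Sigma^{(\ell)})$. By Lemma \ref{lem:bias} and \eqref{eq:TR}, the error in $L^1$ is at most $36ms^2\mu^{3/2}/\sqrt n$.
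\item Replace $\Sigma^{(\ell)}$ by $K^{(\ell)}$. By Lemma \ref{lem:mom}, we may use Lemma \ref{lem:gauss} with $B=K^{(\ell)}$ and $\rho=\rho_{ik}$.
\end{enumerate}
The first two errors add up to at most $\eta:=5\theta\mu^{3/2}/\sqrt n$. Therefore
\begin{equation}\label{eq:rec}
e_{\ell+1}(i,k)\le\eta+s^2e_\ell(i,k)+3s^2\rho_{ik}\big(e_\ell(i,i)+e_\ell(k,k)\big).
\end{equation}
Also $e_2(i,k)\le\eta$ by step 1 alone, since the $z_j^{(1)}$ are independent copies of $G^{(1)}$. Thus $\delta_\ell=\max_{i,k}e_\ell(i,k)/\rho_{ik}$ satisfies
\[
\delta_2\le\eta,\qquad\delta_{\ell+1}\le\eta+7s^2\delta_\ell .
\]
As $1+7s^2\le\theta$, we get $\delta_{L+1}\le\theta^{L-1}\eta$, and so $e_{L+1}(i,k)\le\sqrt\mu\,\theta^{L-1}\eta=5\eps$. \qed

\section{One-dimensional problem}\label{sec:one}

From now on we abbreviate $z=z_1^{(L+1)}$, $a=a^{(L)}$, $\Sigma=\Sigma^{(L+1)}$ and $K=K^{(L+1)}$.

\begin{proof}[Proof of Theorem \ref{th:one}]
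Let $\phi$ be the indicator of a Borel set or a $1$-Lipschitz function. The function $h(y)=\E\phi(y+b)$ is smooth. In the first case $h''(y)=\E[(b^2-1)(\phi(y+b)-\frac12)]$, and in the second $h''(y)=\E[b\,\phi'(y+b)]$. Either way $|h''|\le1$. Apply Lemma \ref{lem:clt} given $\F_L$, and then \eqref{eq:interp} with the variances $\Sigma-1$ and $K-1$. This gives
\[
\big|\E[\phi(z)\mid\F_L]-\E\phi(N_K)\big|\le3m\,T(a)R(a)+\tfrac12|\Sigma-K| .
\]
By \eqref{eq:TR} and Proposition \ref{prop:cov}, the mean of the right side is at most $3m\mu^{3/2}/\sqrt n+\frac52\eps\le\frac38\eps+\frac52\eps\le3\eps$.
\end{proof}

\section{Multi-dimensional problem}\label{sec:multi}

\subsection{Convex distance}\label{sec:convex}

\begin{proof}[Proof of \eqref{eq:multi}]
Put $\lambda=\lambda(K)$ and $\Delta=\Sigma-K$. We condition on $\F_L$, and first suppose that $\|\Delta\|_{\HS}\le\lambda/2$. Then $\lambda(\Sigma)\ge\lambda/2$. The vectors $\tilde a_j=\Sigma^{-1/2}a_j$ satisfy $\sum_j\|\tilde a_j\|^2\le d$, because $\Sigma\succeq\sum_ja_ja_j^\top$. By Cauchy--Schwarz,
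\[
\sum_j\|\tilde a_j\|^3\le\sqrt d\,R(\tilde a)\le\frac{2\sqrt d}{\lambda}R(a).
\]
In \eqref{eq:cond}, write $b$ as a sum of $q$ independent $\Nor(0,1/q)$ variables; the sum of their absolute third moments tends to $0$ as $q\to\infty$. Since $d_C$ is invariant under invertible linear maps and $\E|W|^3\le m$, Theorem \ref{th:BE} shows that the conditional law of $z$ is within $116\,d^{3/4}mR(a)/\lambda$ of $\Nor(0,\Sigma)$ in the convex distance.

Let $t_1,\dots,t_d$ be the eigenvalues of $K^{-1/2}\Delta K^{-1/2}$, so that $(\sum_it_i^2)^{1/2}\le\|\Delta\|_{\HS}/\lambda\le\frac12$. The relative entropy of $\Nor(0,\Sigma)$ with respect to $\Nor(0,K)$ is $\frac12\sum_i(t_i-\log(1+t_i))\le\frac12\sum_it_i^2$. By Pinsker's inequality, these two laws are within $\|\Delta\|_{\HS}/(2\lambda)$ in total variation. Hence, for every measurable convex set $C$,
\[
\big|\mathbb P(z\in C\mid\F_L)-\mathbb P(N_K\in C)\big|\le\frac2\lambda\Big(58\,d^{3/4}mR(a)+\|\Delta\|_{\HS}\Big).
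\]
This also holds when $\|\Delta\|_{\HS}>\lambda/2$, since the right side then exceeds $1$. Now take expectations. Proposition \ref{prop:cov} gives $\E\|\Delta\|_{\HS}\le5d^2\eps$, and \eqref{eq:TR} gives $m\,\E R(a)\le dm\mu/\sqrt n\le d\eps/64$. The total is at most $12d^2\eps/\lambda$.
\end{proof}

\subsection{Lower bound for the minimum eigenvalue}\label{sec:eig}

\begin{proof}[Proof of \eqref{eq:eig}]
Here $C_b,C_W>0$ are arbitrary. For $2\le\ell\le L$, let $\Lambda_\ell$ be the diagonal matrix with entries $\E\sigma'(G_i^{(\ell)})$. By Gaussian integration by parts, the coordinates of $\sigma(G^{(\ell)})-\Lambda_\ell G^{(\ell)}$ are orthogonal in $L^2$ to those of $G^{(\ell)}$. So \eqref{eq:K} gives
\[
K^{(\ell+1)}\succeq C_W\Lambda_\ell K^{(\ell)}\Lambda_\ell .
\]
Iterating, we get $v^\top Kv\ge\beta\sum_{i<d}v_i^2$ for all $v\in\R^d$. Also $v^\top Kv\ge C_b\langle\one,v\rangle^2$ by \eqref{eq:K}. Since $v_d=\langle\one,v\rangle-\sum_{i<d}v_i$, the Cauchy--Schwarz inequality yields
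\[
\|v\|^2\le(d+1)\Big(\langle\one,v\rangle^2+\sum_{i<d}v_i^2\Big)\le(d+1)\Big(\frac1{C_b}+\frac1\beta\Big)v^\top Kv .
\]
This proves \eqref{eq:eig} and completes the proof of Theorem \ref{th:multi}.
\end{proof}

\appendix

\section{Comparison of the constants}\label{app}

This appendix is not needed for Theorems \ref{th:one} and \ref{th:multi}. It verifies that they imply the inequalities displayed in \cite[Theorems 3 and 4]{Cel}. Let $\omega=(\sum_{\ell=1}^L1/n_\ell)^{1/2}$ and $\chi=\max_i\|x^{(i)}\|/\sqrt{n_0}$, and set
\[
M=2^{26}m^6(1+C_W)^{19}\big(1+\Lip+|\sigma(0)|\big)^{36}(1+\chi)^{24}\big(2+C_b+C_b^{-1}\big)^{12}.
\]
For $p=1,2$, Jensen's inequality gives $\E[W^{5p\cdot2^{L+1}}]^{3/2^L}\ge m^6$. Comparing factor by factor, the constants of \cite[Lemma 9]{Cel} therefore satisfy $\max_iM_p^{(L)}(x^{(i)})\ge M$. From
\[
s^2\le(1+C_W)(1+C_b^{-1})\big(1+\Lip+|\sigma(0)|\big)^2,\qquad
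r\le(1+C_W)(1+C_b^{-1})(1+\chi)^2,
\]
we get $\theta^6\le M$ and $9(1+C_b)r^4\le M$. Hence
\begin{equation}\label{eq:compare}
3\sqrt{1+C_b}\;\eps\le M^{(L+1)/2}\,\omega .
\end{equation}

\subsection{One input}

The bound in \cite[Theorem 3]{Cel} is $M_1^{(L)}(x)^{(L+1)/2}\omega$ times factors that are at least $1$. It follows from Theorem \ref{th:one} and \eqref{eq:compare}.

\subsection{Several inputs}

Write $\lambda_2=\lambda(K^{(2)})$ and $\kappa=C_W\Lip^2$, and set
\[
P=\big(1+C_W+C_W^{-1}\big)^{4d+dL-4},\qquad
V=9d+\sum_{i=1}^d\frac{\|x^{(i)}\|^4}{n_0^2},\qquad
Q=2+(2\kappa)^{2L}.
\]
The last factor in \cite[Theorem 4]{Cel} contains sums over distinct indices $k_1,\dots,k_d$. We read them as nested sums, which is how they arise in the proof of the determinant bound there. For $\ell=L+1$ they equal $d!\,p_1\cdots p_d$, so that factor is at least $\Gamma=1+\lambda_2^{-2d}(p_1\cdots p_d)^{-1}$. We may assume $p_d>0$, as otherwise it is infinite. After dropping factors that are at least $1$, the bound of \cite{Cel} is no smaller than
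\begin{equation}\label{eq:target}
C\,d^{d+6}\,P\,(VQ)^{d-1}M^{L/2+2}\,\Gamma\,\omega,
\end{equation}
where $C$ is its unspecified universal constant.

Testing $K^{(2)}$ on the vector $(1,-1,0,\dots,0)^\top$ gives
\[
\lambda_2\le C_W^2\Lip^2\,\frac{\|x^{(1)}\|^2+\|x^{(2)}\|^2}{n_0}.
\]
Thus $C_b\lambda_2\le M$ and $\lambda_2^2\Lip^{2L-2}\le2\kappa^{L+1}C_W^{3-L}V\le C_W^{3-L}VQ$. Since every $p_i$ is at most $\Lip^{2L-2}$,
\[
\frac{C_b}{\beta}\le C_b\lambda_2\,C_W^{1-L}\big(\lambda_2^2\Lip^{2L-2}\big)^{d-1}\Gamma
\le M\,C_W^{2(d-1)-d(L-1)}(VQ)^{d-1}\Gamma\le MP(VQ)^{d-1}\Gamma .
\]
The last expression is at least $1$. Theorem \ref{th:multi} and \eqref{eq:compare} now bound the convex distance by
\[
8d^2(d+1)\,P\,(VQ)^{d-1}M^{(L+3)/2}\,\Gamma\,\omega .
\]
As $8d^2(d+1)\le d^{d+6}$ for $d\ge2$, this is at most \eqref{eq:target} with $C=1$.

\end{document}
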